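\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}

\title[Bi-Lipschitz embedding of Busemann-type metrics]{An elementary proof of the bi-Lipschitz embedding theorem for Busemann-type metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kovalev's bi-Lipschitz embedding theorem for projective metrics, with no use of quasiconformal theory.
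\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hilbert's fourth problem concerns \emph{projective} metrics, those whose geodesics are exactly the line segments. Busemann~\cite{Bu} obtained such metrics by measuring the set of hyperplanes that separate two points. Let $\mathcal H$ denote the space of affine hyperplanes in $\R^n$, and put $\pi E=\{H\in\mathcal H\colon H\cap E\ne\varnothing\}$ for $E\subseteq\R^n$. We assume $n\ge2$ throughout, and $d_e$ stands for the Euclidean metric.

\begin{definition}\label{busemann}
A \emph{Busemann-type projective metric} on a convex domain $\Omega\subseteq\R^n$ is a metric of the form
\[
d_\nu(x,y)=\nu(\pi[x,y]),
\]
where $\nu$ is a positive Borel measure on $\mathcal H$ such that
\begin{itemize}
\item $\nu(\pi\{x\})=0$ for all $x\in\Omega$;
\item $\nu(\pi[x,y])>0$ for all distinct $x,y\in\Omega$;
\item $\nu(\pi E)<\infty$ for all compact $E\subset\Omega$.
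\end{itemize}
\end{definition}

By Crofton's formula, $d_e$ is of this type. So is every continuous projective metric in the plane, by the work of Pogorelov~\cite{Po}, Ambartzumian~\cite{Am} and Alexander~\cite{Al}. Our subject is the following theorem of Kovalev~\cite[Theorem~1.1]{Ko14}.

\begin{theorem}\label{main}
Let $\Omega$ and $\nu$ be as above, and let $\id\colon(\Omega,d_\nu)\to(\Omega,d_e)$ be locally $\eta$-quasisymmetric. Then there is a bi-Lipschitz map of $(\Omega,d_\nu)$ onto $(\Omega',d_e)$, where $\Omega'$ is a domain in $\R^n$. When $\Omega=\R^n$, also $\Omega'=\R^n$.
\end{theorem}

The hypothesis is recalled in Definition~\ref{qs}. The theorem has no counterpart for metrics obtained by weighting points instead of hyperplanes, as examples of Semmes~\cite{Se} and Laakso~\cite{La} show.

The deep part of the proof in~\cite{Ko14} is the identification of the image. It goes through two outside results: nonconstant $\delta$-monotone maps are locally quasisymmetric~\cite[Theorem~6]{Ko07}, hence quasiconformal; and a quasiconformal embedding of $\R^n$ into itself is onto~\cite[Theorem~17.4]{Va}, which rests on the modulus of curve families. We replace both by one observation. If the image of $\R^n$ had a boundary point, the whole image would lie in a circular cone, narrower than a halfspace, with vertex at that point. This is impossible at a point where a ball touches the boundary from inside.

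We keep the embedding constructed in~\cite{Ko14}, and the idea of proving its lower Lipschitz bound by discarding the hyperplanes that pass near one end of a segment. In~\cite{Ko14} these hyperplanes are controlled by counting pairs of vertices of a cube. Here they are caught by $2n$ coordinate segments, which gives the distortion bound $2\sqrt n\,(1+\eta(4n))$.

Section~\ref{prel} introduces the embedding, \S\ref{transverse} proves the estimate behind the lower bound, and \S\ref{range} completes the proof of Theorem~\ref{main}. No result from the references is needed in these sections. The hypotheses are discussed in \S\ref{remarks}.

\section{Preliminaries}\label{prel}

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed Euclidean balls. Choose $o\in\Omega$. Almost every hyperplane $H$ misses $o$. For such $H$, let $H^+$ be the open halfspace bounded by $H$ that does not contain $o$, and let $u(H)$ be the unit normal pointing into $H^+$. Following~\cite{Ko14}, set
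\[
f(x)=\int_{\mathcal H}\mathbf 1_{H^+}(x)\,u(H)\,d\nu(H),\qquad x\in\Omega.
\]
The integral exists because the integrand vanishes outside $\pi[o,x]$, a set of finite measure. The next lemma is~\cite[Lemma~2.1]{Ko14}.

\begin{lemma}\label{basic}
For $x,y\in\Omega$ we have $\abs{f(y)-f(x)}\le d_\nu(x,y)$ and
\[
\inn{f(y)-f(x),y-x}=\int_{\pi[x,y]}\abs{\inn{u(H),y-x}}\,d\nu(H).
\]
\end{lemma}

\begin{proof}
Almost every $H$ misses $o$, $x$ and $y$. For such $H$, the difference $\mathbf 1_{H^+}(y)-\mathbf 1_{H^+}(x)$ equals $\sgn\inn{u(H),y-x}$ if $H\in\pi[x,y]$, and is zero otherwise. Hence
\[
f(y)-f(x)=\int_{\pi[x,y]}\sgn\inn{u(H),y-x}\,u(H)\,d\nu(H),
\]
which gives both claims.
\end{proof}

As $r\downarrow0$, the sets $\pi\overline B(x,r)$ eventually have finite measure and decrease to the null set $\pi\{x\}$. Therefore $d_\nu(x,y)\to0$ as $\abs{y-x}\to0$. It follows that $f$ is continuous in the Euclidean topology, and that every $d_\nu$-neighborhood of a point is also a Euclidean neighborhood.

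\begin{definition}\label{qs}
Let $\eta$ be a homeomorphism of $[0,\infty)$ onto itself. The map $\id\colon(\Omega,d_\nu)\to(\Omega,d_e)$ is \emph{locally $\eta$-quasisymmetric} if each point of $(\Omega,d_\nu)$ has a neighborhood $U$ on which $\id$ is a topological embedding and
\begin{equation}\label{qsineq}
\frac{\abs{x-y}}{\abs{x-z}}\le\eta\left(\frac{d_\nu(x,y)}{d_\nu(x,z)}\right)
\qquad\text{for all distinct } x,y,z\in U.
\end{equation}
\end{definition}

\section{Uniform transversality}\label{transverse}

The following condition, introduced in~\cite{Ko14}, says that on average the hyperplanes meeting a segment cross it at a definite angle.

\begin{definition}
The measure $\nu$ is \emph{uniformly transverse} with constant $\delta>0$ if for all distinct $x,y\in\Omega$
\begin{equation}\label{ut}
\int_{\pi[x,y]}\abs{\inn{u(H),v}}\,d\nu(H)\ge\delta\,d_\nu(x,y),
\qquad\text{where } v=\frac{y-x}{\abs{y-x}}.
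\end{equation}
\end{definition}

\begin{proposition}\label{cross}
Under the hypothesis of Theorem~\ref{main}, $\nu$ is uniformly transverse with constant $\delta=1/(2K\sqrt n)$, where $K=1+\eta(4n)$.
\end{proposition}

\begin{proof}
The hyperplanes through a point form a null set, so both sides of~\eqref{ut} are additive under subdivision of $[x,y]$. By compactness of the segment, we may therefore assume that $\overline B(x,\abs{x-y})$ lies in one of the neighborhoods $U$ of Definition~\ref{qs}.

Let $\rho=\abs{x-y}/K$, and let $z$ be any of the $2n$ points $x\pm\rho e_i$, where $e_1,\dots,e_n$ is the standard basis. The left side of~\eqref{qsineq} equals $K>\eta(4n)$, so
\[
d_\nu(x,z)\le\frac{d_\nu(x,y)}{4n}.
\]
A unit normal has a coordinate of absolute value at least $1/\sqrt n$. Thus every hyperplane within distance $\rho/\sqrt n$ of $x$ meets one of the $2n$ segments $[x,z]$, and these hyperplanes have total measure at most $d_\nu(x,y)/2$. The remaining hyperplanes of $\pi[x,y]$ have measure at least $d_\nu(x,y)/2$, and each of them satisfies
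\[
\abs{\inn{u(H),v}}\ge\frac{\dist(x,H)}{\abs{x-y}}\ge\frac1{K\sqrt n}.
\]
Integrating over them gives~\eqref{ut}.
\end{proof}

\section{The image of the embedding}\label{range}

To find $f(\Omega)$ we need only continuity, injectivity, and the following property.

\begin{definition}
Let $\delta>0$. A map $g\colon\Omega\to\R^n$ is \emph{$\delta$-monotone} if
\begin{equation}\label{mon}
\inn{g(y)-g(x),y-x}\ge\delta\,\abs{g(y)-g(x)}\,\abs{y-x},\qquad x,y\in\Omega.
\end{equation}
\end{definition}

The next lemma is a known consequence of the results from~\cite{Ko07,Va} quoted in the introduction. Our contribution is its direct proof.

\begin{lemma}\label{onto}
Let $g\colon\Omega\to\R^n$ be continuous, injective and $\delta$-monotone. Then $g(\Omega)$ is open. If $\Omega=\R^n$, then $g(\Omega)=\R^n$.
\end{lemma}

\begin{proof}
\emph{Openness.} Let $D=\overline B(a,r)\subset\Omega$ and $m=\min_{\partial D}\abs{g-g(a)}>0$. Fix $q\in B(g(a),m/2)$. The function $\abs{q-g}$ is less than $m/2$ at $a$ and greater than $m/2$ on $\partial D$, so its minimum over $D$ is attained at an interior point $x$. Suppose that $v=q-g(x)\ne0$. For small $t>0$ we have $x+tv\in D$, and the vector $h=g(x+tv)-g(x)$ satisfies $0<\abs h<2\delta\abs v$. By~\eqref{mon},
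\[
\abs{q-g(x+tv)}^2=\abs{v-h}^2\le\abs v^2-2\delta\abs v\abs h+\abs h^2<\abs v^2,
\]
contrary to the choice of $x$. Hence $q=g(x)$, and $g(\Omega)$ is open.

\emph{Surjectivity.} Suppose that $\Omega=\R^n$ but the open set $G=g(\R^n)$ is not all of $\R^n$. After adding a constant to $g$, we may assume $0\in G$. Let $p$ be a point of $\R^n\setminus G$ nearest to $0$, so that $B(0,\abs p)\subseteq G$. Choose points $x_k$ with $g(x_k)\to p$. Since $g$ is continuous and $p\notin G$, no subsequence of $(x_k)$ converges. Thus $\abs{x_k}\to\infty$, and we may assume that $x_k/\abs{x_k}$ tends to a unit vector $\xi$.

For each fixed $x$ we also have $(x_k-x)/\abs{x_k-x}\to\xi$. Put $y=x_k$ in~\eqref{mon}, divide by $\abs{x_k-x}$, and pass to the limit. This confines $G$ to a cone with vertex $p$:
\begin{equation}\label{cone}
\inn{p-q,\xi}\ge\delta\,\abs{p-q}\qquad\text{for all } q\in G.
\end{equation}
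If $\inn{w,p}>0$, then $q=p-tw$ lies in $B(0,\abs p)$ for small $t>0$, and~\eqref{cone} gives $\inn{w,\xi}\ge\delta\abs w$. By continuity, this inequality also holds for every $w$ orthogonal to $p$. As $n\ge2$, there is such a vector $w\ne0$. Adding the inequalities for $w$ and $-w$ yields $0\ge2\delta\abs w$, a contradiction.
\end{proof}

Two of the devices used above are familiar. The minimization is adapted from a standard proof of the inverse function theorem~\cite[Theorem~2-11]{Sp}. The link between unbounded sequences and supporting halfspaces, which corresponds to $\delta=0$ in~\eqref{cone}, is classical for monotone operators; compare~\cite{Ro}. Cone arguments for $\delta$-monotone maps also appear in~\cite{KKR}, where they serve to extend such maps to the boundary.

In view of Proposition~\ref{cross}, the following statement completes the proof of Theorem~\ref{main}. It also contains the more precise result~\cite[Theorem~3.7]{Ko14}.

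\begin{theorem}\label{precise}
Let $\nu$ be uniformly transverse with constant $\delta$. Then
\begin{equation}\label{bilip}
\delta\,d_\nu(x,y)\le\abs{f(y)-f(x)}\le d_\nu(x,y),\qquad x,y\in\Omega.
\end{equation}
The set $f(\Omega)$ is a domain, and it equals $\R^n$ when $\Omega=\R^n$.
\end{theorem}

\begin{proof}
Lemma~\ref{basic} gives the upper bound in~\eqref{bilip}. Together with~\eqref{ut}, it also gives
\[
\inn{f(y)-f(x),y-x}\ge\delta\,d_\nu(x,y)\,\abs{y-x}\ge\delta\,\abs{f(y)-f(x)}\,\abs{y-x}.
\]
By Cauchy--Schwarz, the first inequality implies the lower bound in~\eqref{bilip}. So $f$ is injective, as well as continuous and $\delta$-monotone. Its image is connected because $\Omega$ is, and Lemma~\ref{onto} gives the rest.
\end{proof}

\section{Concluding remarks}\label{remarks}

The assumption $n\ge2$ was used only to find a nonzero vector orthogonal to $p$ in Lemma~\ref{onto}. It is needed there, since $\arctan\colon\R\to\R$ is $1$-monotone and not onto. It is also essential that a single $\eta$ serve all the neighborhoods in Definition~\ref{qs}, as the classical gnomonic model of a hemisphere shows.

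\begin{example}
Let $\nu$ be the image of the uniform measure on $S^n\subset\R^n\times\R$ under the map $(a,b)\mapsto\{x\colon\inn{a,x}+b=0\}$, defined for $a\ne0$. Then $d_\nu(x,y)$ is proportional to the angle between $(x,1)$ and $(y,1)$. The identity $(\R^n,d_\nu)\to(\R^n,d_e)$ is locally bi-Lipschitz, so it is quasisymmetric near each point, with a modulus depending on the point. However, $(\R^n,d_\nu)$ is bounded, and therefore not bi-Lipschitz equivalent to $(\R^n,d_e)$.
\end{example}

Kovalev~\cite[\S5]{Ko14} asks whether Theorem~\ref{main} remains true for metrics generated by signed measures. We do not address this question here. Positivity of $\nu$ enters our proofs of Lemma~\ref{basic} and Proposition~\ref{cross}, whereas Lemma~\ref{onto} involves no measure.

\begin{thebibliography}{99}

\bibitem{Al} R.~Alexander, \emph{Planes for which the lines are the shortest paths between points}, Illinois J. Math. \textbf{22} (1978), 177--190.

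\bibitem{Am} R.~V. Ambartzumian, \emph{A note on pseudo-metrics on the plane}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{37} (1976), 145--155.

\bibitem{Bu} H.~Busemann, \emph{Geometries in which the planes minimize area}, Ann. Mat. Pura Appl. (4) \textbf{55} (1961), 171--189.

\bibitem{KKR} S.~Kalmykov, L.~V. Kovalev and T.~Rajala, \emph{Removable sets for intrinsic metric and for holomorphic functions}, arXiv:1707.07363.

\bibitem{Ko07} L.~V. Kovalev, \emph{Quasiconformal geometry of monotone mappings}, J. Lond. Math. Soc. (2) \textbf{75} (2007), 391--408.

\bibitem{Ko14} L.~V. Kovalev, \emph{Bi-Lipschitz embedding of projective metrics}, Conform. Geom. Dyn. \textbf{18} (2014), 110--118; arXiv:1312.7792.

\bibitem{La} T.~J. Laakso, \emph{Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$}, Bull. London Math. Soc. \textbf{34} (2002), 667--676.

\bibitem{Po} A.~V. Pogorelov, \emph{Hilbert's fourth problem}, V.~H. Winston \& Sons, Washington, DC, 1979.

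\bibitem{Ro} R.~T. Rockafellar, \emph{Local boundedness of nonlinear, monotone operators}, Michigan Math. J. \textbf{16} (1969), 397--407.

\bibitem{Se} S.~Semmes, \emph{On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights}, Rev. Mat. Iberoamericana \textbf{12} (1996), 337--410.

\bibitem{Sp} M.~Spivak, \emph{Calculus on manifolds}, W.~A. Benjamin, New York, 1965.

\bibitem{Va} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics, vol.~229, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
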